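\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Speed and Safety in Dose-Finding Trials]{The Optimal Trade-off Between Speed and Safety in Dose-Finding Trials with Late-Onset Toxicities}
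\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a dose-finding trial, toxicity takes time to observe, so a faster trial must assign doses on less information. We determine the exact asymptotic trade-off between trial duration and cumulative squared dosing error, for fast accrual and a continuous or finely spaced dose range. The lower bound covers every rule for assigning doses and suspending enrollment. It is attained by a single design that requires no model for the dose-toxicity curve or the time to toxicity, and that also estimates the maximum tolerated dose efficiently. When toxicity is late-onset, for example when its hazard is nondecreasing, the follow-up of pending patients has no first-order value: an optimal design enrolls geometrically growing cohorts and uses only completed assessments. When toxicity is early-onset, that follow-up yields a strict improvement. In both cases enrollment must be suspended for a number of assessment windows that is logarithmic in the accrual rate if the error is to have the optimal order. We also bound what can be gained by knowing the time-to-toxicity distribution exactly.
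\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A phase I oncology trial looks for the maximum tolerated dose (MTD), at which a fraction $p^*$ of patients have a dose-limiting toxicity (DLT) within a fixed assessment window. The participants should be treated close to the MTD, and the trial should end soon. These aims conflict. A patient who is enrolled while earlier outcomes are pending receives a dose chosen on less information, and waiting for those outcomes prolongs the trial.

\emph{Complete-data designs} resolve the conflict by waiting. They include the continual reassessment method (CRM, \citealp{oquigley1990}), escalation with overdose control \citep{babb1998} and the Bayesian optimal interval design (BOIN, \citealp{liu2015}). \emph{Time-to-event designs} continue to enroll and draw on the follow-up times of the pending patients. They include TITE-CRM \citep{cheung2000}, the fractional CRM \citep{yin2013}, TITE-BOIN \citep{yuan2018}, TITE-keyboard \citep{lin2020} and POD-TPI \citep{zhou2020}, and they are usually combined with a rule for suspending enrollment \citep{bekele2008, yuan2018}. \citet{zhou2024} placed the time-to-event designs in a common framework. They proved that interval-based designs converge when the pending outcomes are a vanishing fraction of the data, and they compared the speed and safety of several designs and suspension rules by simulation.

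Comparisons of particular designs leave the basic questions open. How well can any design treat its patients in a given amount of time? When should it suspend enrollment? How much is the follow-up of pending patients worth?

In this article we answer these questions asymptotically, for a continuous or finely spaced dose range. The criterion is the sum over patients of the squared distance between their DLT probability and $p^*$, with any relative weight on overdosing. Suppose that $N$ patients are treated, that $D \leq N$ patients arrive per assessment window, and that suspensions may prolong the trial by $u \log D$ windows. We prove that the smallest achievable expected loss, in the local minimax sense, is asymptotic to
\begin{equation}
c\, p^*(1-p^*) \big\{ \log (N/D) + \Psi(u) \log D \big\}.
\label{eq:main}
\end{equation}
Here $c$ depends only on the weight given to overdosing, and $\Psi$ is the value of a deterministic scheduling problem defined by the time-to-toxicity distribution. One design attains \eqref{eq:main} in all scenarios.

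We solve the scheduling problem for late-onset toxicities, a class that includes every nondecreasing hazard and the uniform onset assumed by default in most time-to-event designs. Throughout this class,
\begin{equation*}
\Psi(u) = u(e^{1/u} - 1),
\end{equation*}
and the optimum is attained by a design that never looks at a pending patient. If $D$ is proportional to $N$, it is a complete-data design. Thus, in the setting for which time-to-event designs were developed, none of them improves to first order on a complete-data design of the same duration with well-chosen cohort sizes. Partial follow-up does help when toxicity is early-onset.

Section \ref{sec:review} reviews the closest theory, and Section \ref{sec:framework} sets up the problem. Section \ref{sec:design} constructs the designs, and Section \ref{sec:property} states the main theorems. Practical implications are taken up in Section \ref{sec:practical} and limitations in Section \ref{sec:discussion}. All proofs are in the appendix.

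\section{Review of Related Theory}
\label{sec:review}

Our criterion comes from \citet{lai1979}. They considered finding the point $\theta$ at which a regression function with slope $\beta$ and error variance $\sigma^2$ equals $p^*$, when each response is seen before the next level is chosen. Let $\bar Z_i$ and $\bar Y_i$ be the averages of the first $i$ levels and responses. They showed that the recursion
\begin{equation}
Z_{i+1} = \bar Z_i - (\bar Y_i - p^*)/\beta,
\label{eq:lr}
\end{equation}
and adaptive versions with estimated slope, estimate $\theta$ efficiently and have cost $\beta^2 \sum_{i \leq N} (Z_i - \theta)^2 \sim \sigma^2 \log N$. \citet{cheung2010} and \citet{bartroff2010} discuss such cumulative costs for phase I trials. Formula \eqref{eq:main} reduces to this logarithmic law when time is unlimited, because $\Psi(u) \to 1$ as $u \to \infty$.

\citet{dupac1985} studied stochastic approximation with randomly delayed responses. For bandit problems, the order of the regret is known under delayed feedback \citep{joulani2013} and under a limit on the number of batches \citep{perchet2016}, where geometric batch sizes are a standard device. Increasing cohort sizes have also been proposed for dose finding on the basis of simulations \citep{kojima2023}. In these works a response is either available or not. In our problem it is revealed gradually through censored follow-up, and the enrollment times are part of the design.

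For an exogenous enrollment process, efficient estimation from censored outcomes is classical \citep{kaplan1958}; see \citet{tsiatis2022} for interim analyses. Our estimator is a linearized version of the Kaplan--Meier estimator, which \citet{yin2013} used to impute pending outcomes in dose finding. We know of no earlier result giving the optimal trade-off between duration and dosing error over all time-to-event designs.

\section{A Framework for Comparing Speed and Safety}
\label{sec:framework}

\subsection{Setup}
\label{sec:setup}

We measure time in assessment windows and scale doses to $[0,1]$. A \emph{scenario} is a function $F(t \mid z)$, $0 \leq t \leq 1$, giving the probability of a DLT by time $t$ at dose $z$. Write $p(z) = F(1 \mid z)$. Fix constants $b, B > 0$, and let $\F$ be the class of scenarios with the following properties.
\begin{enumerate}
\item[(F1)] For each $z$, $F(\cdot \mid z)$ is continuous and strictly increasing, and $F(0 \mid z) = 0$.
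\item[(F2)] $F$ is twice differentiable in $z$, with $\sup_{t,z} |\partial_z^j F(t \mid z)| < B$ for $j = 1, 2$.
\item[(F3)] $\inf_z p'(z) > b$, $\;p(0) < p^* - b$, and $p^* + b < p(1) < 1 - b$.
\end{enumerate}
Neighborhoods in $\F$ refer to the supremum norm. The MTD $\theta$ solves $p(\theta) = p^*$. Put $\beta = p'(\theta)$ and $\sigma^2 = p^*(1-p^*)$. The available doses may be any closed set that comes within $B N^{-1/2}$ of every point of $[0,1]$, so about $\sqrt N$ levels suffice.

Eligible patients arrive according to a Poisson process of rate $\lambda$. At each arrival a \emph{design} $\A$ either turns the patient away or enrolls the patient at a dose of its choice, until $N$ patients have been enrolled. Let $\tau_i$, $Z_i$ and $T_i$ be the enrollment time, dose and time to DLT of the $i$th enrolled patient. We set $T_i = \infty$ if there is no DLT in the window, and $Y_i = \bone(T_i \leq 1)$. A decision at time $\tau$ may depend in any way on past arrivals and doses, on independent randomization, and on each earlier $T_j$ censored at $\tau - \tau_j$. Given the arrivals, the randomization and $T_1, \ldots, T_{i-1}$, the time $T_i$ has distribution $F(\cdot \mid Z_i)$.

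Fix a weight $\omega > 0$ for overdosing, and let $\ell(y) = \omega y^2$ for $y \geq 0$ and $\ell(y) = y^2$ for $y < 0$. The \emph{risk} and the \emph{delay} of a design are
\begin{equation*}
R_N(\A, F) = \E \sum_{i=1}^N \ell\{p(Z_i) - p^*\}, \qquad S_N(\A, F) = \E \tau_N - N/\lambda .
\end{equation*}
The delay is the expected time added by suspensions, and the expected trial duration is $N/\lambda + S_N + 1$. For a standard normal $X$, let $c_\ell = \min_\mu \E \ell(X - \mu)$, and let $\mu_\ell$ be the minimizer. If $\omega = 1$, then $c_\ell = 1$ and $\mu_\ell = 0$.

To keep pending outcomes relevant in the limit, we let $\lambda$ grow with $N$. Put $D = \min(\lambda, N)$ and assume throughout that
\begin{equation*}
\log D / \log N \to \gamma \in (0, 1] \quad \text{as } N \to \infty .
\end{equation*}
A trial whose sample could be recruited in a fixed number of windows has $\gamma = 1$.

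\subsection{Information in Pending Outcomes}
\label{sec:information}

Consider a patient treated at the MTD. If no DLT has occurred by time $s$, the probability that one will occur within the window is
\begin{equation*}
\pi(s) = \frac{p^* - F(s \mid \theta)}{1 - F(s \mid \theta)} .
\end{equation*}
The conditional mean of $Y$ given follow-up to time $s$ is $Y(s) = \pi(s) + \{1 - \pi(s)\} \bone(T \leq s)$. This is a martingale with $Y(0) = p^*$ and $Y(1) = Y$. Its variance is $\sigma^2 I(s)$, where
\begin{equation}
I(s) = 1 - \frac{\pi(s)}{p^*} = \frac{F(s \mid \theta)}{1 - F(s \mid \theta)} \bigg/ \frac{p^*}{1 - p^*} .
\label{eq:info}
\end{equation}
We call $I$ the \emph{information curve} and set $I(s) = 1$ for $s > 1$. For a partition $0 = s_0 < \cdots < s_K = 1$, the increments $\xi_k = Y(s_k) - Y(s_{k-1})$ sum to $Y - p^*$ and satisfy
\begin{equation}
\E \xi_k = 0, \qquad \E \xi_k \xi_{k'} = v_k \bone(k = k'), \qquad v_k = \sigma^2 \{ I(s_k) - I(s_{k-1}) \}.
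\label{eq:increments}
\end{equation}
Suppose that $n(s)$ patients have been followed for at least $s$. Averaging each increment over the patients for whom it is available gives an estimate of the DLT probability with variance $\sum_k v_k / n(s_k)$. For fine partitions this becomes Greenwood's variance $\sigma^2 \int_0^1 \dd I(s)/n(s)$.

\begin{definition}
A scenario is \emph{late-onset} if $I(s) \leq s$ for all $s \in [0,1]$. It is \emph{early-onset} if $I(s) \geq s$ for all $s \in [0,1]$, with strict inequality for some $s$.
\end{definition}

\begin{remark}
Let $\rho(s) = F(s \mid \theta)/p^*$ be the distribution of the onset time given a DLT. By \eqref{eq:info}, $I \leq \rho$, so uniform onset and any stochastically later onset are late-onset. So is any nondecreasing hazard, because it makes the odds $F/(1-F)$ convex in $s$. This covers the Weibull laws in all three simulation settings of \citet{zhou2024}. A log-logistic law with shape $\alpha$ has $I(s) = s^\alpha$, which is late-onset for $\alpha \geq 1$ and early-onset for $\alpha < 1$.
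\end{remark}

\subsection{Enrollment Plans}
\label{sec:plans}

A \emph{plan} $P$ consists of sizes $1 = a_0 < a_1 < \cdots < a_M$ and times $0 = t_1 \leq \cdots \leq t_M$. It starts from one unit of fully assessed patients, raises the total to $a_l$ at time $t_l$, and ends when everyone has been assessed. Its duration is $d(P) = t_M + 1$ and its growth is $L(P) = \log a_M$. Let $a(t) = \max\{a_l : t_l \leq t\}$ for $t \geq 0$ and $a(t) = 1$ for $t < 0$. Adding Greenwood's variance over the new patients, in units of $\sigma^2$, gives the cost
\begin{align}
G_F(P) &= \sum_{l=1}^M (a_l - a_{l-1}) \int_0^1 \frac{\dd I(s)}{a(t_l - s)} \label{eq:cost} \\
&= \sum_{l=1}^M (a_l - a_{l-1}) \bigg[ \frac{1}{a_{l-1}} + \sum_{j=1}^{l-1} \Big( \frac{1}{a_{j-1}} - \frac{1}{a_j} \Big) \{ 1 - I(t_l - t_j) \} \bigg]. \nonumber
\end{align}
The scheduling problem is to minimize cost per unit of growth, using at most $u$ windows per unit of growth:
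\begin{equation*}
\Psi_F(u) = \inf \big\{ G_F(P)/L(P) : d(P) \leq u L(P) \big\}, \qquad u > 0 .
\end{equation*}
The \emph{cohort plan} has $M = 1$ and $a_1 = e^{1/u}$. In every scenario its cost per unit of growth is
\begin{equation*}
\Psi_0(u) = u (e^{1/u} - 1).
\end{equation*}

\begin{proposition}
\label{prop:plans}
The function $\Psi_F$ is nonincreasing, convex and continuous on $(0, \infty)$. If $\bar I$ is the least concave majorant of $I$ on $[0,1]$, then
\begin{equation}
\int_0^1 e^{s/u} \, \dd \bar I(s) \;\leq\; \Psi_F(u) \;\leq\; \min \bigg\{ \Psi_0(u), \int_0^1 e^{s/u} \, \dd I(s) \bigg\}.
\label{eq:sandwich}
\end{equation}
\end{proposition}

Appendix \ref{app:plans} contains the proof. The last integral in \eqref{eq:sandwich} is the cost of \emph{rolling enrollment}, in which the sample size grows continuously as $e^{t/u}$.

\section{A Class of Staged Designs}
\label{sec:design}

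We now turn plans into designs. Fix $\varepsilon > 0$ and a finite list $\PP$ of plans with $d(P) \leq u L(P)$, and put $H = \lceil (\log N)^{1/6} \rceil$. Each prescribed dose is rounded to the nearest available level, and $Z_j$ denotes the dose actually given. Enrollment ends as soon as $N$ patients have entered.

\subsection{Enrollment}

\begin{description}
\item[Step 1 (Escalation)] Treat $H^4$ patients at each of the doses $0, 1/H, \ldots, 1$ in turn, pausing for one window after each cohort. Stop at the first dose $z_0$ whose observed DLT rate is at least $p^*$.

\item[Step 2 (Expansion)] Select the plan $P \in \PP$ with the smallest estimated $G_F(P)/L(P)$, as described in Section \ref{sec:dosing}. Number the subsequent patients from 1, and let $n_l$ be the number enrolled by the end of stage $l$. Stage 0 treats $n_0 = H^2$ patients at $z_0$ and is followed by a pause of one window. Then run copies $r = 0, 1, \ldots$ of $P$. Copy $r$ raises the total successively to $\lceil n_0 a_M^r a_1 \rceil, \ldots, \lceil n_0 a_M^r a_M \rceil$, and these stages are followed by pauses $t_2 - t_1, \ldots, t_M - t_{M-1}, 1$. If $\gamma < 1$, go to Step 3 after the first copy that ends with at least $D$ patients. If $\gamma = 1$, stay in Step 2.

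\item[Step 3 (Open accrual)] Set $n_l = \lceil (1 + \varepsilon) n_{l-1} \rceil$. Pause before stage $l$ only as long as is needed for a full window to pass since the end of stage $l - 2$.
\end{description}

All patients in a stage receive the same dose, and every patient who arrives outside a pause is enrolled.

\subsection{Dose Assignment}
\label{sec:dosing}

Let $0 = s_0 < \cdots < s_K = 1$ consist of 0, 1 and all differences $t_l - t_j \in (0,1)$ that occur within the plans in $\PP$. Let $\hat F_k(z)$ be the fraction of the Step 1 cohort at dose $z$ who had a DLT by time $s_k$. Put $f_k = \min\{\hat F_k(z_0), p^*\}$ and
\begin{equation*}
\hat\pi_k = \frac{p^* - f_k}{1 - f_k}, \qquad \hat I_k = 1 - \frac{\hat\pi_k}{p^*}, \qquad \hat b_k = (1 - \hat\pi_k) H \{ \hat F_k(z_0) - \hat F_k(z_0 - 1/H) \}.
\end{equation*}
Then $\hat\pi_0 = p^*$, $\hat\pi_K = 0$ and $\hat b_0 = 0$. The slope estimate $\hat\beta = \hat b_K$ is positive by the stopping rule. We estimate $G_F(P)$ by substituting $\hat I_k$ for $I(s_k)$ in \eqref{eq:cost}.

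For a stage $l \geq 1$ of Step 2, let $n_{lk}$ be the largest $n_{l'}$, $l' < l$, such that the pauses between stages $l'$ and $l$ add up to at least $s_k$. In Step 3, let $n_{lk} = n_{l-2}$. In either case the first $n_{lk}$ patients have been followed for at least $s_k$ when stage $l$ opens. Define
\begin{align*}
\hat Y_{jk}(z) &= \hat\pi_k + (1 - \hat\pi_k) \bone(T_j \leq s_k) + \hat b_k (z - Z_j), \\
\hat p_l(z) &= p^* + \sum_{k=1}^K \frac{1}{n_{lk}} \sum_{j \leq n_{lk}} \{ \hat Y_{jk}(z) - \hat Y_{j,k-1}(z) \}, \qquad
\hat V_l = \sigma^2 \sum_{k=1}^K \frac{\hat I_k - \hat I_{k-1}}{n_{lk}} .
\end{align*}
Here $\hat Y_{jk}(z)$ is the outcome of patient $j$, imputed at time $s_k$ and shifted to dose $z$. The function $\hat p_l$ is affine with slope $\hat\beta$. Let $z_l^\circ$ solve
\begin{equation}
\hat p_l(z_l^\circ) = p^* - \mu_\ell \hat V_l^{1/2} .
\label{eq:dose}
\end{equation}
The dose $z_l$ for stage $l$ is the point of $[z_0 - 2/H, z_0 + 2/H] \cap [0,1]$ nearest to $z_l^\circ$. When $\PP$ contains only the cohort plan, $K = 1$ and \eqref{eq:dose} is a grouped version of \eqref{eq:lr} with a safety margin. After all assessments are complete, the MTD is estimated by $\hat\theta = \bar Z - (\bar Y - p^*)/\hat\beta$, with averages taken over Steps 2 and 3.

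One further rule protects against a misleading Step 1.

\begin{description}
\item[Safety Rule] Before stage $l \geq 1$, let $l'$ be the stage with $n_{l'} = n_{lK}$, and let $\bar Y_{(l')}$ be the DLT rate in that stage. If
\begin{equation*}
|\bar Y_{(l')} - p^*| + |z_l - z_{l'}| > (\log N)^4 \, n_l^{-1/2},
\end{equation*}
start afresh from Step 1 with $H = \lceil \log N \rceil$. Do the same if Step 1 stops at dose 0 or does not stop. This rule is applied at most once. If the second Step 1 stops at dose 0 or does not stop, give the lowest dose to the remaining patients and put $\hat\theta = 0$.
\end{description}

\section{Design Properties}
\label{sec:property}

\subsection{The Optimal Trade-off}

Fix $u > 0$. A sequence of designs $\A_N$ \emph{has delay at most $u$} on a set $\U \subset \F$ if
\begin{equation*}
\limsup_{N \to \infty} \, \sup_{F' \in \U} S_N(\A_N, F') / \log D \leq u .
\end{equation*}
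A design that guesses the MTD has no risk when the guess is right, so a lower bound has to consider a neighborhood of a scenario.

\begin{thm}[lower bound]
\label{thm:lower}
Let $F \in \F$, and let $\U$ be any neighborhood of $F$. Every sequence of designs with delay at most $u$ on $\U$ satisfies
\begin{equation*}
\liminf_{N \to \infty} \, \sup_{F' \in \U} \frac{R_N(\A_N, F')}{\log N} \geq c_\ell \sigma^2 \{ 1 - \gamma + \gamma \Psi_F(u) \}.
\end{equation*}
\end{thm}

The main difficulty is that the enrollment times may depend on the outcomes. In Appendix \ref{app:lower} we bound the posterior expected loss of each patient by Greenwood's variance for the enrollment times that actually occurred, and we then treat those times as a plan.

\begin{thm}[attainment]
\label{thm:upper}
There is a sequence of staged designs $\A_N$, not depending on the scenario and with delay at most $u$ on $\F$, such that for every $F \in \F$
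\begin{equation*}
\inf_{\U} \, \limsup_{N \to \infty} \, \sup_{F' \in \U} \frac{R_N(\A_N, F')}{\log N} = c_\ell \sigma^2 \{ 1 - \gamma + \gamma \Psi_F(u) \},
\end{equation*}
where $\U$ ranges over the neighborhoods of $F$. Moreover, $\sqrt N \beta (\hat\theta - \theta)/\sigma$ converges in distribution to the standard normal, uniformly over $\F$.
\end{thm}

Appendix \ref{app:upper} contains the proof. The limiting variance of $\hat\theta$ is that of the fully sequential recursion \eqref{eq:lr} with known slope. Speed therefore costs nothing in the asymptotic accuracy of the final estimate. Its price is paid by the patients in the trial.

\subsection{The Value of Pending Outcomes}

We call a design a \emph{mature-data design} if its decisions at time $\tau$ depend on the outcomes only through the binary $Y_j$ of patients with $\tau_j \leq \tau - 1$. Such a design may enroll while others are pending, but it makes no use of their follow-up.

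\begin{thm}[value of pending outcomes]
\label{thm:value}
\mbox{}
\begin{enumerate}
\item Within the class of mature-data designs, Theorems \ref{thm:lower} and \ref{thm:upper} hold with $\Psi_0$ in place of $\Psi_F$. The optimum is attained by staged designs that use only the cohort plan. If $\gamma = 1$, these are complete-data designs.
\item If $F$ is late-onset, then $\Psi_F(u) = \Psi_0(u)$ for all $u$. The designs in (1) are then optimal among all designs.
\item If $F$ is early-onset, then $\Psi_F(u) < \Psi_0(u)$ for all $u$, so no mature-data design is optimal.
\item If $I$ is concave, then $\Psi_F(u) = \int_0^1 e^{s/u} \, \dd I(s)$, the cost of rolling enrollment.
\end{enumerate}
\end{thm}

The following observation explains why the dividing line is $I(s) = s$. Start from rolling enrollment, lay down a grid of unit spacing at a uniformly random position, and move each patient back to the preceding grid point. A patient enrolled $s$ windows before another now falls in an earlier cohort, and is fully assessed, with probability $s$. Before the move, that patient supplied a fraction $I(s)$ of the full information. If $I(s) \leq s$, regrouping supplies at least as much on average.

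\subsection{A Known Time-to-Toxicity Distribution}

Many time-to-event designs treat the onset distribution as known. The next theorem grants the design this knowledge, and even knowledge of the whole scenario up to one multiplicative constant.

\begin{thm}[known onset]
\label{thm:known}
Let $F \in \F$ be late-onset, let $\eta_0 > 0$, and put $\U = \F \cap \{ (1 + \eta) F : |\eta| \leq \eta_0 \}$. Every sequence of designs with delay at most $u$ on $\U$ satisfies
\begin{equation*}
\liminf_{N \to \infty} \, \sup_{F' \in \U} \frac{R_N(\A_N, F')}{\log N} \geq c_\ell \sigma^2 \bigg\{ 1 - \gamma + \frac{\gamma}{u (1 - e^{-1/u})} \bigg\}.
\end{equation*}
\end{thm}

The ratio of $\Psi_0(u)$ to $1/\{u(1 - e^{-1/u})\}$ is $4u^2 \sinh^2\{1/(2u)\} = 1 + O(u^{-2})$ for large $u$, whereas the price of speed is $\Psi_0(u) - 1 \sim 1/(2u)$. Theorems \ref{thm:value} and \ref{thm:known} are proved in Appendix \ref{app:value}.

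\section{Practical Considerations}
\label{sec:practical}

\subsection{Enrollment and Suspension}

The left side of \eqref{eq:sandwich} exceeds 1 for every $u$ and tends to infinity as $u \to 0$. Theorem \ref{thm:lower} therefore has the following consequence.

\begin{corollary}
If $\sup_{F' \in \U} S_N(\A_N, F') = o(\log D)$ on a neighborhood $\U$, then $\sup_{F' \in \U} R_N(\A_N, F') / \log N \to \infty$.
\end{corollary}

No method of analyzing pending outcomes can thus replace suspension. For late-onset toxicity, an optimal rule multiplies the sample size by $g = e^{1/u}$ with each cohort and pauses for one window between cohorts. Once the sample size is large compared with the number of arrivals per window, pauses are no longer needed. The choice $g = 2$ keeps about half of the patients pending at the peak. It resembles the rule of \citet{yuan2018} that limits the pending patients at the current dose to one half, except that it counts patients at all doses. The weight $\omega$ changes the safety margin in \eqref{eq:dose}, but it does not change the optimal plan.

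\subsection{Modeling Time-to-Toxicity Data}

Table \ref{tbl:constants} evaluates the constants. For late-onset toxicity and $g = 2$, exact knowledge of the onset distribution can lower the leading term of the risk by less than 4\%. This is in line with the simulations of \citet{zhou2024}, in which the choice of time-to-toxicity model had little effect.

\begin{table}[h]
\caption{The multiplier of $\log D$ in \eqref{eq:main} for a delay of $\log D / \log g$ windows. The last two columns concern late-onset scenarios with known onset distribution.}
\label{tbl:constants}
\begin{tabular}{ccccc}
\hline \hline
$g$ & Late onset & $I(s) = s^{1/2}$ & Lower bound & Largest saving \\
\hline
1.5 & 1.233 & 1.153 & 1.216 & 1.4\% \\
2 & 1.443 & 1.288 & 1.386 & 3.9\% \\
3 & 1.820 & 1.527 & 1.648 & 9.5\% \\
4 & 2.164 & 1.740 & 1.848 & 14.6\% \\
\hline \hline
\end{tabular}
\end{table}

It is also common to assume that the onset distribution is the same at all doses, so that $F(t \mid z) = p(z) \rho(t)$ with $\rho$ unknown. The proof of Theorem \ref{thm:lower} only multiplies $F(\dd t \mid z)$ by functions of $t$, which preserves this form. The assumption therefore does not improve the trade-off.

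\section{Concluding Remarks}
\label{sec:discussion}

We have found the least cumulative dosing error that is compatible with a given trial duration, together with a design that attains it. For late-onset toxicities, the first-order gain in speed comes entirely from the timing of enrollment. This suggests that evaluations of time-to-event designs should include a complete-data comparator with growing cohorts and the same duration, in addition to the usual comparator with cohorts of three.

The results have limits. They concern the leading term under fast accrual, and lower-order terms may matter in a trial of a few dozen patients. The tuning constants in Section \ref{sec:design} were chosen for the proofs and would need calibration. We have not treated a fixed number of dose levels or losses other than squared error. Finally, when a scenario is not late-onset and its information curve is not concave, Theorems \ref{thm:lower} and \ref{thm:upper} still identify the optimum, but we have no closed form for $\Psi_F$.

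\appendix

\section{Enrollment Plans}
\label{app:plans}

\begin{proof}[Proof of Proposition \ref{prop:plans}]
Monotonicity is immediate, and the cohort plan gives $\Psi_F \leq \Psi_0 < \infty$. Two plans can be concatenated by starting the second when the first ends and multiplying its sizes by the final size of the first. The quantities $d$, $L$ and $G_F$ add under concatenation. Concatenating copies of two plans therefore produces convex combinations of their pairs $(d/L, G_F/L)$, with a dense set of weights. Approximating a given weight from the side that favors the smaller $d/L$ shows that $\Psi_F$ is convex. A finite convex function on $(0, \infty)$ is continuous.

For the second upper bound, fix $u' < u$ and $h > 0$, and take $t_l = (l-1)h$ and $a_l = e^{lh/u'}$. Then $a(t) \geq e^{t/u'}$ for $t \leq t_M$, so each term of \eqref{eq:cost} is at most $(e^{h/u'} - 1) \int_0^1 e^{s/u'} \dd I(s)$. Also $L = Mh/u'$, and $d \leq uL$ for large $M$. Letting $h \to 0$ and $u' \to u$ gives the bound.

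For the lower bound, consider any plan. Define $t(x) = t_l$ for $\log a_{l-1} < x \leq \log a_l$, and $t(x) = -1$ for $x \leq 0$. Write $\Delta(x, y) = t(x) - t(x - y) \geq 0$. For every $y > 0$,
\begin{equation}
\int_0^L \Delta(x, y) \, \dd x = \int_{L-y}^L t(x) \, \dd x - \int_{-y}^0 t(x) \, \dd x \leq y (t_M + 1) = y d .
\label{eq:meanlag}
\end{equation}
For $0 < x \leq L$ and $0 < s \leq 1$, the set $\{ y > 0 : \Delta(x,y) < s \}$ is the interval from 0 to $x - \log a(t(x) - s)$. Hence
\begin{equation*}
\frac{e^x}{a(t(x) - s)} = 1 + \int_0^\infty e^y \, \bone\{ \Delta(x,y) < s \} \, \dd y .
\end{equation*}
Integrating with respect to $\dd I(s) \, \dd x$ gives
\begin{equation*}
G_F(P) = \int_0^L \bigg[ 1 + \int_0^\infty e^y \{ 1 - I(\Delta(x,y)) \} \, \dd y \bigg] \dd x .
\end{equation*}
The majorant $\bar I$ is continuous, with $\bar I(0) = 0$ and $\bar I \leq \bar I(1) = 1$. Extend it by 1 beyond $s = 1$. Then $1 - \bar I$ is convex and nonincreasing on $[0, \infty)$, and it lies below $1 - I$. If $d \leq uL$, Jensen's inequality in $x$ and \eqref{eq:meanlag} give
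\begin{equation*}
\frac{G_F(P)}{L} \geq 1 + \int_0^\infty e^y \{ 1 - \bar I(uy) \} \, \dd y = \int_0^1 e^{s/u} \, \dd \bar I(s). \qedhere
\end{equation*}
\end{proof}

\section{The Lower Bound}
\label{app:lower}

Fix $F \in \F$ and a partition $0 = s_0 < \cdots < s_K = 1$. In this appendix $\theta$, $I$, $\xi_k$ and $v_k > 0$ refer to $F$. Constants may depend on $F$, the partition and $\ell$. Put $\delta = 1/\log N$ and $m = \lceil (\log N)^6 \rceil$.

\subsection{A Family of Nearby Scenarios}

Regard $\xi_k$ as a function of the time to DLT $t \in (0,1]$. It equals 0 for $t \leq s_{k-1}$, equals $1 - \pi(s_{k-1})$ on $(s_{k-1}, s_k]$, and equals $\pi(s_k) - \pi(s_{k-1})$ for $t > s_k$. For $\eta$ in the cube $[-\delta, \delta]^K$, define
\begin{equation*}
F_\eta(\dd t \mid z) = \{ 1 + \eta^\top \xi(t) \} F(\dd t \mid z), \qquad 0 < t \leq 1 .
\end{equation*}
The difference $F_\eta(t \mid z) - F(t \mid z)$ is a linear combination of the values $F(\min(t, s_k) \mid z)$ with coefficients $O(\delta)$. Since the inequalities in (F2) and (F3) are strict, all $F_\eta$ lie in any given neighborhood of $F$ in $\F$ when $N$ is large. Their DLT probabilities are
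\begin{equation}
p_\eta(z) = p(z) + \eta^\top q(z), \qquad q_k(z) = \int_0^1 \xi_k(t) F(\dd t \mid z) = v_k + O(|z - \theta|),
\label{eq:peta}
\end{equation}
because $q_k(\theta) = \E(\xi_k Y) = v_k$ by \eqref{eq:increments}.

If patient $j$ is followed to time $s_\kappa$, the likelihood ratio of $F_\eta$ to $F$ is $1 + \eta^\top U_j^\kappa$, where
\begin{equation*}
U_j^\kappa = \xi(T_j) \bone(T_j \leq s_\kappa) - \frac{\int_0^{s_\kappa} \xi(t) F(\dd t \mid Z_j)}{1 - F(s_\kappa \mid Z_j)} \bone(T_j > s_\kappa).
\end{equation*}
These vectors are bounded, and $U_{jk}^\kappa = 0$ for $k > \kappa$ at every dose. When $Z_j = \theta$, the coordinates $k \leq \kappa$ equal the increments $\xi_k$ of that patient. Let $\E_j$ denote expectation given $\eta$, the arrivals, the randomization and $T_1, \ldots, T_{j-1}$. By \eqref{eq:increments} and (F2), for $k, k' \leq \kappa$,
\begin{equation}
\E_j \frac{U_{jk}^\kappa}{1 + \eta^\top U_j^\kappa} = 0, \qquad
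\E_j U_{jk}^\kappa U_{jk'}^\kappa = v_k \bone(k = k') + O(\delta + |Z_j - \theta|).
\label{eq:moments}
\end{equation}

\subsection{The Loss of One Patient}

For $i > m$ we enlarge the data available at $\tau_i$. Put $\kappa_{ij} = K$ for $j \leq m$. For $m < j < i$, let $\kappa_{ij}$ be the least $k$ with $s_k \geq \min(\tau_i - \tau_j, 1)$. Let $\HH_i$ consist of the arrivals, the randomization, and each $T_j$, $j < i$, censored at $s_{\kappa_{ij}}$. The patients with $\kappa_{ij} \geq k$ are the first
\begin{equation*}
n_{ik} = m + \# \{ m < j < i : \tau_i - \tau_j > s_{k-1} \} .
\end{equation*}
The values of $(T_1, \ldots, T_{i-1})$ consistent with a given $\HH_i$ form a product set on which $\tau_j$ and $Z_j$, $j \leq i$, are constant. Indeed, moving a censored time within its censoring interval changes nothing that the design sees up to $\tau_i$. So, whatever the design, the log-likelihood of $\HH_i$ is, up to a constant,
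\begin{equation*}
\Lambda_i(\eta) = \sum_{j < i} \log \big( 1 + \eta^\top U_j^{\kappa_{ij}} \big).
\end{equation*}

We use two priors. Prior A is uniform on the cube, and for it we set $V_i = \sum_k v_k / n_{ik}$. Prior B is uniform on the diagonal $\eta_1 = \cdots = \eta_K$ of the cube, and for it we set $V_i = \sigma^4 / \sum_k v_k n_{ik}$. In both cases $\sigma^2 / i \leq V_i \leq \sigma^2 / m$. Let $\bar R_N$ be the prior mean of $R_N(\A_N, F_\eta)$. Probabilities and expectations below include the prior.

\begin{lemma}
\label{lem:bayes}
For either prior, if $\bar R_N = O(\log N)$, there is an event $\G$ with $\Pr(\G) \to 1$ such that
\begin{equation*}
\bar R_N \geq \{ c_\ell - o(1) \} \, \E \bigg( \bone_{\G} \sum_{i = m+1}^N V_i \bigg).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\G$ be the event on which the following hold.
\begin{enumerate}
\item[(a)] $\max_k |\eta_k| \leq \delta - 2\delta^2$.
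\item[(b)] $\sum_{j \leq N} \{ p_\eta(Z_j) - p^* \}^2 \leq (\log N)^2$.
\item[(c)] For all $n \leq N$ and all $\kappa, k, k'$, the sums over $j \leq n$ of $U_{jk}^\kappa / (1 + \eta^\top U_j^\kappa)$ and of $U_{jk}^\kappa U_{jk'}^\kappa - \E_j U_{jk}^\kappa U_{jk'}^\kappa$ are at most $C (n \log N)^{1/2}$ in absolute value.
\end{enumerate}
Condition (a) fails with probability $O(\delta)$, and so does (b) by Markov's inequality. The sums in (c) are martingales with bounded increments. For large $C$, Azuma's inequality and a union bound show that (c) fails with probability $o(1)$.

\emph{Curvature.} On $\G$, (F3) and \eqref{eq:peta} give $|Z_j - \theta| \leq C \{ |p_\eta(Z_j) - p^*| + \delta \}$. By (b) and the Cauchy--Schwarz inequality, $\sum_{j \leq n} |Z_j - \theta| = O(n \delta)$ for $n \geq m$. The $(k, k')$ entry of $\sum_{j<i} U_j^{\kappa_{ij}} (U_j^{\kappa_{ij}})^\top$ involves only the first $n = \min(n_{ik}, n_{ik'}) \geq m$ patients. They split into at most $K$ consecutive blocks on which $\kappa_{ij}$ is constant. By (c) and \eqref{eq:moments}, the entry is $v_k n_{ik} \bone(k = k') + O(n\delta)$. Let $\Gamma_i$ be the diagonal matrix with entries $v_k n_{ik}$. Since $n \leq (n_{ik} n_{ik'})^{1/2}$, we obtain, in the order of quadratic forms,
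\begin{equation}
(1 - C\delta) \Gamma_i \preceq - \nabla^2 \Lambda_i \preceq (1 + C\delta) \Gamma_i \quad \text{on the whole cube.}
\label{eq:hessian}
\end{equation}

\emph{Location of the mode.} Consider prior A. The same blocks and (c) give $\| \Gamma_i^{-1/2} \nabla \Lambda_i(\eta) \| \leq C (\log N)^{1/2}$ at the true $\eta$. Let $\hat\eta$ maximize $\Lambda_i$ on the cube. Since $\Lambda_i(\hat\eta) \geq \Lambda_i(\eta)$, Taylor's theorem and \eqref{eq:hessian} give $\| \Gamma_i^{1/2} (\hat\eta - \eta) \| \leq C (\log N)^{1/2}$, and so $\| \hat\eta - \eta \| = O(\delta^{5/2})$. By (a), $\hat\eta$ is at distance at least $\delta^2$ from the boundary of the cube. Let $\OO_i$ be the event that this last statement and \eqref{eq:hessian} both hold. Then $\OO_i$ is determined by $\HH_i$, and $\G \subset \OO_i$ for all $i > m$ when $N$ is large.

\emph{Posterior loss.} On $\OO_i$ put $x = \Gamma_i^{1/2} (\eta - \hat\eta)$. The gradient of $\Lambda_i$ vanishes at $\hat\eta$, so $\Lambda_i(\eta) - \Lambda_i(\hat\eta) = -\{1 + O(\delta)\} \|x\|^2/2$ on the cube. Because $\delta^2 m^{1/2} \to \infty$, the range of $x$ contains any fixed ball $\|x\| \leq A$ for large $N$. On that ball the posterior density of $x$ is thus at least $1 - o(1)$ times the standard normal density.

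Suppose that $|Z_i - \theta| \leq \delta^{1/2}$. By \eqref{eq:peta}, $p_\eta(Z_i) - p^*$ is an affine function of $x$ whose gradient has squared length $\sum_k q_k(Z_i)^2 / (v_k n_{ik}) = \{1 + o(1)\} V_i$. By rotation invariance and the homogeneity of $\ell$, the posterior expected loss of patient $i$ is at least
\begin{equation*}
\{1 - o(1)\} V_i \, \inf_\mu \E \big\{ \ell(X_1 - \mu) \bone(\|X\| \leq A) \big\},
\end{equation*}
where $X$ is a standard normal vector. For $A \geq 1$ the infimum can be restricted to a fixed compact set of $\mu$, so by Dini's theorem it tends to $c_\ell$ as $A \to \infty$. If instead $|Z_i - \theta| > \delta^{1/2}$, the loss is at least a constant times $\delta$ for every $\eta$ in the cube, which exceeds $c_\ell \sigma^2/m \geq c_\ell V_i$.

In both cases the posterior expected loss on $\OO_i$ is at least $\{c_\ell - o(1)\} V_i$, uniformly in $i$ and in the data. Taking expectations, using $\G \subset \OO_i$, and summing over $i$ proves the lemma for prior A.

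For prior B, write $\eta = \eta_1 e$ with $e = (1, \ldots, 1)^\top$, and repeat the last two steps for the scalar $\eta_1$. The matrix $\Gamma_i$ is replaced by $e^\top \Gamma_i e = \sum_k v_k n_{ik}$, and the bound on the score follows from the Cauchy--Schwarz inequality. For $|Z_i - \theta| \leq \delta^{1/2}$, the slope of $p_\eta(Z_i)$ in $\eta_1$ is $\sum_k q_k(Z_i) = \sigma^2 + o(1)$. This gives the stated $V_i$.
\end{proof}

\subsection{Summing over Patients}

Put $n^* = \lceil D \rceil$ and $L^* = \log(n^*/m)$, so that $L^* \sim \log D$.

\begin{lemma}
\label{lem:average}
Suppose that the designs have delay at most $u$ on a set that contains the scenarios of the prior for all large $N$. Let $\psi$ be positive, convex and nonincreasing on $(0, \infty)$, and let $\varepsilon \geq 0$. Suppose that, for all enrollment times,
\begin{equation}
\sum_{i = m+1}^{n^*} V_i \geq \sigma^2 L^* \psi(Q), \qquad \text{where } Q = \frac{(1 + \varepsilon) \tau_{n^*} + 1}{L^*} .
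\label{eq:pathwise}
\end{equation}
Then $\liminf \bar R_N / \log N \geq c_\ell \sigma^2 \{ 1 - \gamma + \gamma \psi((1 + \varepsilon) u) \}$.
\end{lemma}

\begin{proof}
It suffices to work along subsequences with $\bar R_N = O(\log N)$. At least $N - n^*$ arrivals are needed after the stopping time $\tau_{n^*}$. Hence $\E \tau_{n^*} \leq \E \tau_N - (N - n^*)/\lambda \leq \{u + o(1)\} \log D$. With $u' = (1 + \varepsilon) u$, this gives $\E Q \leq u' + o(1)$. Take a supporting line $\psi(y) \geq \psi(u') - c (y - u')$, where $c \geq 0$. Since $Q \geq 0$,
\begin{equation*}
\E \{ \bone_\G \psi(Q) \} \geq \Pr(\G) \{ \psi(u') + c u' \} - c \, \E Q \geq \psi(u') - o(1).
\end{equation*}
Also $\sum_{i > n^*} V_i \geq \sigma^2 \{ \log(N/n^*) - 1 \}$. Lemma \ref{lem:bayes} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $\varepsilon \in (0,1)$. Choose the partition so that $I(s_1) \leq \varepsilon$ and $s_k \leq (1 + \varepsilon) s_{k-1}$ for $k \geq 2$, and use prior A. From the realized enrollment times form the plan
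\begin{equation}
a_l = 1 + l/m, \qquad t_l = (1 + \varepsilon)(\tau_{m+l} - \tau_{m+1}), \qquad l = 1, \ldots, n^* - m .
\label{eq:realized}
\end{equation}
It has $L(P) = L^*$ and $d(P) \leq Q L^*$. Let $i = m + l$. For $s > 0$,
\begin{equation*}
m \, a(t_l - s) = m + \# \{ m < j < i : (1 + \varepsilon)(\tau_i - \tau_j) \geq s \},
\end{equation*}
and this is at least $n_{ik}$ when $s \in (s_{k-1}, s_k]$ with $k \geq 2$. Therefore
\begin{equation*}
V_i \geq \frac{\sigma^2}{m} \int_{s_1}^1 \frac{\dd I(s)}{a(t_l - s)} \geq (1 - \varepsilon) \frac{\sigma^2}{m} \int_0^1 \frac{\dd I(s)}{a(t_l - s)} ,
\end{equation*}
where the second inequality holds because the integrand is nondecreasing in $s$. Summing over $l$ gives
\begin{equation*}
\sum_{i = m+1}^{n^*} V_i \geq (1 - \varepsilon) \sigma^2 G_F(P) \geq (1 - \varepsilon) \sigma^2 L^* \Psi_F(Q).
\end{equation*}
Apply Lemma \ref{lem:average} with $\psi = (1 - \varepsilon) \Psi_F$. For large $N$ the supremum of the risk over $\U$ is at least $\bar R_N$. Let $\varepsilon \to 0$ and use the continuity of $\Psi_F$.
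\end{proof}

\section{Analysis of the Staged Designs}
\label{app:upper}

\begin{lemma}
\label{lem:upper}
Fix $\PP$ and $\varepsilon$. Uniformly over $F \in \F$, the design of Section \ref{sec:design} satisfies $S_N \leq \{u + o(1)\} \log D$ and
\begin{equation}
\frac{R_N}{\log N} \leq c_\ell \sigma^2 \bigg\{ (1 - \gamma)(1 + \varepsilon)^2 + \gamma \min_{P \in \PP} \frac{G_F(P)}{L(P)} \bigg\} + o(1),
\label{eq:upper}
\end{equation}
and the Kolmogorov distance between the law of $\sqrt N \beta (\hat\theta - \theta)/\sigma$ and the standard normal is $o(1)$.
\end{lemma}

\begin{proof}
Constants depend only on $\PP, \varepsilon, u, \omega, p^*, b$ and $B$. In parts (i)--(iv) we study one run without the Safety Rule, for either value of $H$. Whatever the outcomes, a run has $O(\log N)$ stages. The totals $n_l$ grow geometrically and are $O(N)$. Each $n_{lk}$, and the planned size of stage $l$, lies between a constant times $n_l$ and $n_l$.

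\smallskip
(i) \emph{Escalation.} Call Step 1 \emph{accurate} if $|\hat F_k(z) - F(s_k \mid z)| \leq 2 H^{-3/2}$ for all $k$ and all doses $z$ visited. Rounding a dose changes $F$ by $O(N^{-1/2})$. By Hoeffding's inequality, Step 1 is inaccurate with probability at most $2K(H+1)e^{-2H}$. If it is accurate and $N$ is large, then (F3) implies that it stops at a dose $z_0 > 0$ with $|z_0 - \theta| \leq 2/H$. By (F2),
\begin{equation}
\hat\pi_k = \pi(s_k) + O(H^{-1}), \qquad \hat b_k = (1 - \hat\pi_k) \, \partial_z F(s_k \mid z) + O(H^{-1/2})
\label{eq:pilot}
\end{equation}
for all $z$ within $5/H$ of $\theta$. This range contains all later doses. In parts (ii) and (iii) we condition on an accurate Step 1, which makes the $n_l$ and $n_{lk}$ nonrandom.

\smallskip
(ii) \emph{One stage.} Let $\E_j$ denote expectation given $T_1, \ldots, T_{j-1}$, which determine $Z_j$. Put $y_k = \hat\pi_k + (1 - \hat\pi_k) F(s_k \mid \theta)$, so that $y_0 = y_K = p^*$. By \eqref{eq:pilot} and the mean value theorem,
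\begin{equation*}
\E_j \hat Y_{jk}(\theta) = y_k + O(H^{-1/2}) |Z_j - \theta| .
\end{equation*}
Let $\zeta_{jk}$ be $\hat Y_{jk}(\theta) - \hat Y_{j,k-1}(\theta)$ minus its mean under $\E_j$. The terms $y_k - y_{k-1}$ sum to zero, so \eqref{eq:dose} gives
\begin{equation}
\hat\beta (z_l^\circ - \theta) = - \Xi_l - \mu_\ell \hat V_l^{1/2} + r_l,
\label{eq:expansion}
\end{equation}
where
\begin{equation*}
\Xi_l = \sum_k \frac{1}{n_{lk}} \sum_{j \leq n_{lk}} \zeta_{jk}, \qquad
|r_l| \leq \frac{C}{H^{1/2}} \sum_k \frac{1}{n_{lk}} \sum_{j \leq n_{lk}} |Z_j - \theta| .
\end{equation*}
The vectors $\zeta_j$ are bounded martingale differences. By \eqref{eq:increments} and \eqref{eq:pilot}, their conditional covariances are $v_k \bone(k = k') + O(H^{-1})$. Put $V_l = \sum_k v_k / n_{lk}$, which lies between $\sigma^2/n_l$ and $C/n_l$. Then $\Xi_l$ is a sum over $j$ of martingale differences of size $O(1/n_l)$, whose conditional variances add up to $\{1 + O(H^{-1})\} V_l$. Likewise $\hat V_l = \{1 + O(H^{-1})\} V_l$.

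We claim that $\| Z_j - \theta \|_2 \leq C_1 n_l^{-1/2}$ for each patient $j$ in stage $l$, where $\| \cdot \|_2$ is the $L^2$ norm. This holds in stage 0 because $n_0 = H^2$. If it holds before stage $l$, then $\| Z_j - \theta \|_2 \leq C_1 j^{-1/2}$ for all earlier patients, and so
\begin{equation}
\| r_l \|_2 \leq C C_1 H^{-1/2} n_l^{-1/2} .
\label{eq:remainder}
\end{equation}
Projecting $z_l^\circ$ moves it toward $\theta$, rounding moves it by $O(n_l^{-1/2})$, and $\hat\beta \geq b/2$. By \eqref{eq:expansion}, the norm in stage $l$ is at most $C (1 + C_1 H^{-1/2}) n_l^{-1/2}$, with $C$ not depending on $C_1$. This closes the induction for large $C_1$ and $N$.

We now use the martingale central limit theorem \citep[Corollary 3.1]{hall1980}: if the differences are bounded by constants tending to 0 and their conditional variances sum to $1 + o(1)$, the sum is asymptotically standard normal. Since $n_l \geq H^2 \to \infty$, it applies to $\Xi_l / V_l^{1/2}$ along any sequence of scenarios, accurate outcomes of Step 1 and stages $l \geq 1$. The second moments tend to 1, so the squares are uniformly integrable. With \eqref{eq:expansion} and \eqref{eq:remainder}, this gives $\E \ell\{ \hat\beta (z_l^\circ - \theta) \} = \{ c_\ell + o(1) \} V_l$ uniformly. Finally, $z_l$ lies between $z_l^\circ$ and $\theta$, and $p(z_l) - p^* = \{1 + o(1)\} \hat\beta (z_l - \theta)$. Hence
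\begin{equation}
\E \ell\{ p(z_l) - p^* \} \leq \{ c_\ell + o(1) \} V_l .
\label{eq:stageloss}
\end{equation}

\smallskip
(iii) \emph{Total loss.} Stage 0 contributes $O(1)$. Rounding adds $O\{ (n_l/N)^{1/2} \}$ to the expected loss of stage $l$, and hence $O(1)$ in all. The partition contains every difference of times in $P$ that lies in $(0,1)$, so $a(t_j - s)$ is constant in $s$ on each $(s_{k-1}, s_k]$, for every time $t_j$ of $P$. The sum of $(n_l - n_{l-1}) V_l$ over one copy of $P$ is therefore $\{1 + o(1)\} \sigma^2 G_F(P)$. There are at most $\{\gamma + o(1)\} \log N / L(P)$ copies. By \eqref{eq:pilot}, the selected plan attains the minimum in \eqref{eq:upper} up to $o(1)$.

Step 3 has at most $\{1 - \gamma + o(1)\} \log N / \log(1 + \varepsilon)$ stages. The first contributes $O(1)$, and each later one has $(n_l - n_{l-1}) V_l = \{1 + o(1)\} \sigma^2 \varepsilon (1 + \varepsilon)$. Since $\log(1 + \varepsilon) \geq \varepsilon/(1 + \varepsilon)$, it follows from \eqref{eq:stageloss} that the expected loss in Steps 2 and 3 obeys the bound \eqref{eq:upper}.

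The expansion \eqref{eq:expansion} also applies to $\hat\theta$, with $\mu_\ell$ replaced by 0 and all counts equal to the number $N - O(H^5)$ of patients in Steps 2 and 3. This gives the asymptotic normality of $\hat\theta$ in this run.

\smallskip
(iv) \emph{Delay.} Arrivals are Poisson, so the delay equals the expected total length of the pauses. For any outcome of Step 1, the pauses in Steps 1 and 2 total at most $H + \{u + o(1)\} \log D$. Step 3 is reached only if $D = \lambda$ and at least $\lambda$ patients have been enrolled. Its first two stages need no pause. A later stage $l$ needs a pause, of length at most 1, only if at least $\varepsilon n_{l-2}$ patients arrive within one window of the opening of stage $l - 1$. By Markov's inequality this has probability at most $\lambda / (\varepsilon n_{l-2})$, and these bounds sum to $O(1)$.

\smallskip
(v) \emph{The Safety Rule.} Suppose first that the first Step 1 is accurate. By (ii), the statistic in the Safety Rule has second moment $O(1/n_l)$ in the run without the rule. By Chebyshev's inequality, a restart has probability $O\{ (\log N)^{-7} \}$. The loss before any restart is at most the loss of the run without the rule.

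Suppose next that it is inaccurate. The probability of this event is smaller than every power of $1/\log N$. Let $p_{(l)}$ be the DLT probability at the dose given in stage $l$. If stage $l \geq 1$ passes the rule, then
\begin{equation*}
|p_{(l)} - p^*| \leq |p_{(l')} - \bar Y_{(l')}| + C (\log N)^4 n_l^{-1/2} .
\end{equation*}
Given Step 1, the first term on the right has second moment $O(1/n_l)$. The conditional expected loss before any restart is thus $O\{ (\log N)^9 \}$, and this case contributes $o(1)$ to the risk.

Altogether a restart has probability $O\{ (\log N)^{-7} \}$. The second run has $H = \lceil \log N \rceil$. By (i)--(iv), its expected loss is $O(H^5 + \log N + N H e^{-2H}) = O\{ (\log N)^5 \}$, and its expected pauses total $O(\log N)$. Restarts therefore add $o(1)$ to the risk, the delay and the Kolmogorov distance. The first Step 1 has loss $O(H^5) = o(\log N)$, and for that run $H = o(\log D)$. This proves the lemma.
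\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
List as $P_1, P_2, \ldots$ the plans with rational sizes and times and with $d < uL$. By \eqref{eq:cost}, $G_F(P)$ is continuous in the sizes and times. Since $\Psi_F$ is continuous, $\inf_\nu G_F(P_\nu)/L(P_\nu) = \Psi_F(u)$ for every $F$.

Apply Lemma \ref{lem:upper} with $\PP = \{P_1, \ldots, P_\nu\}$ and $\varepsilon = 1/\nu$. Choose $N_1 < N_2 < \cdots$ so that its three $o(1)$ terms are at most $1/\nu$ for $N \geq N_\nu$, and let $\A_N$ be this design for $N_\nu \leq N < N_{\nu+1}$. The claims about the delay and $\hat\theta$ follow. The main term in \eqref{eq:upper} is nonincreasing in $\nu$, so the risk of $\A_N$ satisfies \eqref{eq:upper} for each fixed $\nu$, uniformly over $\F$. For a fixed plan, $G_F(P)$ is continuous in $F$, because $\theta$ and $I$ are. Shrinking $\U$ to $F$ and then letting $\nu \to \infty$ gives the upper bound. Theorem \ref{thm:lower} gives equality.
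\end{proof}

\section{The Value of Pending Outcomes}
\label{app:value}

\begin{proof}[Proof of Theorem \ref{thm:value}]
If $I(s) \leq s$, then $\bar I(s) = s$, and both sides of \eqref{eq:sandwich} equal $\int_0^1 e^{s/u} \dd s = \Psi_0(u)$. If $I$ is concave, then $\bar I = I$, which gives (4). Integration by parts gives
\begin{equation*}
\Psi_0(u) - \int_0^1 e^{s/u} \, \dd I(s) = \frac{1}{u} \int_0^1 e^{s/u} \{ I(s) - s \} \, \dd s,
\end{equation*}
which is positive for an early-onset scenario. Parts (2) and (3) therefore follow from (1).

For the upper bound in (1), apply Lemma \ref{lem:upper} with the cohort plan alone, and let $\varepsilon \to 0$ slowly as in the proof of Theorem \ref{thm:upper}. Here $K = 1$, so every step uses only the binary outcomes of patients enrolled at least one window earlier. If $\gamma = 1$, there is no Step 3, and no outcome is pending when a dose is chosen.

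For the lower bound in (1), let $F^\dagger(t \mid z) = t \, p(z)$. This is a late-onset scenario in $\F$. Its perturbations $F^\dagger_\eta$ in Appendix \ref{app:lower} have DLT probabilities $(1 + \bar\eta) p(z)$, where $\bar\eta = O(\delta)$ does not depend on $z$. The risk and delay of a mature-data design depend on the scenario only through its DLT probabilities. They are therefore the same at $F^\dagger_\eta$ as at $(1 + \bar\eta) F$, which lies in $\U$ for large $N$. The proof of Theorem \ref{thm:lower}, applied at $F^\dagger$, now gives the bound with $\Psi_{F^\dagger} = \Psi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:known}]
Use prior B with $s_k = k/K$. Since $\sum_k \xi_k(t) = 1 - p^*$ for $t \leq 1$, its scenarios are $\{1 + (1 - p^*) \eta_1\} F$, and they lie in $\U$ for large $N$. Late onset gives
\begin{equation*}
\frac{\sigma^2}{V_i} = \sum_{j < i} I(s_{\kappa_{ij}}) \leq m + \sum_{m < j < i} \min(\tau_i - \tau_j, 1) + \frac{i - 1}{K} .
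\end{equation*}
Take the plan \eqref{eq:realized} with $\varepsilon = 0$. With $\Delta$ as in Appendix \ref{app:plans}, put
\begin{equation*}
J(x) = \int_0^\infty e^{-y} \min\{ \Delta(x,y), 1 \} \, \dd y .
\end{equation*}
For $i - 1 < m e^x \leq i$ we have $m e^x J(x) = m + \sum_{m < j < i} \min(\tau_i - \tau_j, 1)$, and so $m e^x V_i \geq \sigma^2 / \{ J(x) + 1/K \}$. The integral of $m e^x$ over this range of $x$ is 1. Hence
\begin{equation*}
\sum_{i = m+1}^{n^*} V_i \geq \sigma^2 \int_0^{L^*} \frac{\dd x}{J(x) + 1/K} .
\end{equation*}
Let $w(v) = \int_0^\infty e^{-y} \min(vy, 1) \, \dd y = v (1 - e^{-1/v})$, which is concave and increasing. By \eqref{eq:meanlag} and Jensen's inequality, the average of $J$ over $[0, L^*]$ is at most $w(Q)$. A second application of Jensen's inequality gives \eqref{eq:pathwise} with $\psi = 1/(w + 1/K)$, which is convex and decreasing. Apply Lemma \ref{lem:average} and let $K \to \infty$.
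\end{proof}

\end{document}
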